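\documentclass{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\S}{\mathcal{S}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}^2}
\renewcommand{\Im}{\mathbf{Im}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\title[A short proof of a Birman-Series type theorem]
{A short proof of Sapir's Birman-Series type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birman and Series proved that the complete geodesics with a bounded number of
self-intersections on a hyperbolic surface cover a nowhere dense set of
Hausdorff dimension 1. Sapir extended these conclusions to geodesics whose
self-intersection number grows subquadratically with length, under a uniformity
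assumption in the case of nowhere density. We give a short, self-contained proof
of her two theorems. By the pigeonhole principle, such a geodesic spends most of
its time close to long simple arcs, so the problem reduces to counting simple
arcs.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\S$ is a compact orientable surface and $X$ is a hyperbolic metric
on it for which the boundary, if there is any, is geodesic. We write $\G$ for the
set of complete unit speed geodesics $\gamma:\R\to\S$, and $\Im\H$ for the union
of the geodesics in a subset $\H\subset\G$. By a theorem of Birman and Series
\cite{BS85}, this union is nowhere dense and has Hausdorff dimension 1 when $\H$
is defined by a fixed bound on the number of self-intersections.

Sapir \cite{Sap} showed that the bound may be allowed to grow quickly with
length. Let $i(\alpha,\alpha)$ be the number of transverse self-intersections of
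a geodesic arc $\alpha$, counted with multiplicity, and put
$\gamma_l=\gamma|_{[-l/2,\,l/2]}$. Given $f:[0,\infty)\to[0,\infty)$, let $\G(f)$
consist of those $\gamma\in\G$ such that, for every $\delta>0$,
\[
 i(\gamma_l,\gamma_l)\le(1+\delta)f(l)\quad\text{for all large } l.
\]
(In \cite{Sap} one parameterization of each geodesic is selected. We allow all of
them, which can only enlarge $\Im\G(f)$.)

\begin{theorem}[Sapir]\label{thm:HausDim}
There is a function $\mu$, depending only on $X$ and with $\mu(k)\to1$ as
$k\to0$, such that
\[
 \dim_H\Im\G(f)\le\mu(k)
\]
whenever $k>0$ and $f(l)\le(kl)^2$ for all large $l$. If $f(l)=o(l^2)$, then
$\dim_H\Im\G(f)=1$.
\end{theorem}

Her second theorem concerns a uniform version of the condition. Let $\G(f,L)$
consist of those $\gamma\in\G$ for which every subarc of length $l\ge L$ has at
most $f(l)$ self-intersections.

\begin{theorem}[Sapir]\label{thm:NWD}
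For some $k_0>0$ depending only on $X$, the set $\Im\G(f,L)$ is nowhere dense
whenever $L\ge0$ and $f(l)\le(k_0l)^2$ for all $l$.
\end{theorem}

We derive both theorems from one observation: \emph{if an arc crosses itself,
then any two arcs close enough to it cross each other}. Cut an arc of length $l$
with $K$ self-intersections into pieces of a fixed length $T$. By the observation
and the pigeonhole principle, only $O_T(1+\sqrt K)$ of the pieces are far from
being simple. If $K=(kl)^2$ and $k$ is small, this is a small proportion of them.
For each remaining piece, the number of essentially different possibilities is
polynomial in $T$. Taking $T$ large and then $k$ small, we find that the number
of possibilities for the whole arc has arbitrarily small exponential growth rate.

\subsection{Earlier results for complete geodesics}

Birman and Series count simple arcs by their diagrams in a fundamental polygon,
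and then use the fact that long arcs with nearby endpoints are exponentially
close in the middle. Lemmas \ref{lem:Simple} and \ref{lem:Midpoints} below are
versions of these two steps, and the ideas in them are due to \cite{BS85}. We
include complete proofs. The use of arcs centered at a given point to build
covers follows \cite{Sap}.

The proof in \cite{Sap} goes through closed geodesics. Each arc is closed up using
mixing of the geodesic flow, with control on length and self-intersection number.
The resulting curves are counted by combining a bound on the number of mapping
class group orbits, proved in \cite{SapOrbits}, with a bound on the number of
short curves in each orbit. None of these steps is needed here.

Our replacement for them adapts two familiar ideas. Lemma \ref{lem:Pigeonhole} is
a finite form of the fact that a geodesic current with zero self-intersection
number is supported on a lamination \cite{Bon88}. The count by blocks in Lemma
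\ref{lem:Count} is of a kind that is standard in entropy theory, as in
\cite{Bow73}. No result on currents or entropy is used.

\subsection{Contrast with counts of closed geodesics}

The closest later work gives direct bounds on the number of closed geodesics of
length at most $l$ with at most $K$ self-intersections. For $K=(kl)^2$ and small
$k$, Torkaman \cite{Tor26} bounds the exponential growth rate by
$O(k\log(1/k))$. She reorders the strands of a curve along the edges of a hexagon
decomposition and encodes the result by words. Parlier \cite{Par26} obtains the
bound $e^{O(\sqrt K)}$ times a polynomial in $l$. He encodes a curve by binary
words on the edges of a spine, bounds their inversions by $K$, and counts integer
partitions. Either result can serve as the counting step in Sapir's argument.

Those methods, and Sapir's own, have to describe how the crossings of a non-simple
curve are arranged. Ours does not, and the price is that it gives no explicit rate
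for the convergence $\mu(k)\to1$. Theorems \ref{thm:HausDim} and \ref{thm:NWD} do
not assert one, but the counts in \cite{Sap,Tor26,Par26} provide one.

\subsection{Reduction to closed surfaces}

A surface with geodesic boundary embeds isometrically in its double, and its
complete geodesics keep their self-intersections there. Hausdorff dimension and
nowhere density of a subset are the same in the surface and in the double. So, in
proving the upper bounds on dimension and the nowhere density, we assume that
$\S$ is closed.

\subsection{Structure of the paper}

Section \ref{sec:Arcs} contains the pigeonhole argument and the count of simple
arcs. In Section \ref{sec:Covers} we cover the midpoints of long arcs by small
balls, and in Section \ref{sec:Count} we bound the number of balls. Theorems
\ref{thm:NWD} and \ref{thm:HausDim} are deduced in Sections \ref{sec:NWD} and
\ref{sec:HausDim}.

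\subsection{Notation}

An \textbf{arc} is a unit speed geodesic $\alpha:[0,l]\to\S$. Two arcs $\alpha$
and $\beta$ \textbf{cross} if there are interior parameters $s,t$ such that
$\alpha(s)=\beta(t)$ and $\alpha'(s)\ne\pm\beta'(t)$. The number
$i(\alpha,\alpha)$ counts the pairs $s<t$ at which $\alpha$ crosses itself, and
$\alpha$ is \textbf{simple} if there are none.

Write $\S=\h/\Gamma$. Fix a closed Dirichlet polygon $F$ for $\Gamma$, with center
$o$ and diameter $R$. It is compact and convex, and its translates, the
\textbf{tiles}, form a locally finite tiling of $\h$. Each of the finitely many
sides $a$ of $F$ has the form $F\cap g_aF$ with $g_a\in\Gamma$, and $g_a^{-1}$
glues $a$ to another side. The letter $c$ stands for positive constants that depend
only on $X$ and $F$.

\begin{defi}
An element $g\in\Gamma$ is a \textbf{label} of an arc $\alpha$ if some lift of
$\alpha$ starts in $F$ and ends in $gF$. We let $W(l,K)\subset\Gamma$ be the set
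of all labels of all arcs of length $l$ with $i(\alpha,\alpha)\le K$.
\end{defi}

Every arc has at least one label. The arcs of a given length $l$ have finitely
many labels altogether, since these satisfy $d(o,go)\le l+2R$.

\section{Two lemmas about arcs}\label{sec:Arcs}

The first lemma is the only place where we use a bound on the number of
self-intersections. Fix $T>0$. For $v$ in the unit tangent bundle $T_1\S$, let
$\alpha_v$ be the arc of length $T$ with initial vector $v$.

\begin{lem}\label{lem:Pigeonhole}
Let $V\subset T_1\S$ be a compact set such that $\alpha_v$ is non-simple for every
$v\in V$. Then there is a number $M=M(T,V)$ with the following property. If
$\alpha$ is an arc of length $nT$ with $i(\alpha,\alpha)\le K$, then
\[
 \#\{\,0\le j<n \mid \alpha'(jT)\in V\,\}\le M(1+\sqrt{2K}).
\]
\end{lem}

\begin{proof}
Transverse intersections persist under small perturbations, so the set of pairs
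$(u,w)$ for which $\alpha_u$ crosses $\alpha_w$ is open in $T_1\S\times T_1\S$. It
contains $(v,v)$ for each $v\in V$. Hence each $v\in V$ has an open neighborhood
$U$ such that $\alpha_u$ crosses $\alpha_w$ for all $u,w\in U$. Cover $V$ by
finitely many of these neighborhoods, say $M$.

Suppose one of them contains $\alpha'(jT)$ for $m$ values of $j$. The
corresponding $m$ pieces $\alpha|_{[jT,(j+1)T]}$ cross pairwise, and different
pairs of pieces give different pairs of parameters. So $\binom m2\le K$, and
therefore $m\le1+\sqrt{2K}$.
\end{proof}

The second lemma is the classical count of simple arcs.

\begin{lem}[Birman--Series]\label{lem:Simple}
There is a polynomial $p$ such that $\#W(T,0)\le p(T)$ for all $T\ge1$.
\end{lem}

We split the proof into two claims. Call an arc \textbf{generic} if it is
injective, and its lifts miss the vertices of the tiles and begin and end in the
interiors of tiles. A generic arc has exactly one label, and its lifts are
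transverse to the sides of the tiles.

\begin{claim}\label{cla:Generic}
Every simple arc of length $T$ is a limit of generic arcs of length at most $T$.
\end{claim}

\begin{proof}
Shorten the arc slightly at both ends, so that it has no transverse
self-intersections even at its endpoints. Suppose it is still not injective. A
geodesic cannot return to a point with the opposite velocity, since its velocity
would vanish halfway. So the arc runs at least once around a closed geodesic,
which must be simple. Replace it by a nearby arc of a geodesic that spirals
towards this closed geodesic inside an embedded collar. The distance to the closed
geodesic strictly decreases along the new arc, so the new arc is injective.

Injectivity of a compact geodesic arc is an open condition on its initial vector,
and the other conditions for genericity fail only on a set of measure zero. So a
further small perturbation makes the arc generic.
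\end{proof}

\begin{claim}\label{cla:Chords}
For $T\ge1$, the number of labels of generic arcs of length at most $T$ is bounded
by a polynomial in $T$.
\end{claim}

\begin{proof}
Lift such an arc so that it starts in $F$. Apart from the tiles containing its
endpoints, the lift passes through $N\le cT$ tiles, because it meets each tile in
a connected set and a unit segment meets boundedly many tiles. If $N=0$, the label
is $1$ or some $g_a$. Otherwise, translate the $N$ segments in these tiles back to
$F$. We get $N$ chords of $F$, each joining two different sides, and they are
disjoint because the arc is injective. Record the following data:
\begin{enumerate}
\item for each pair of sides, the number of chords joining them;
\item the positions, among the $2N$ chord ends listed in order around
$\partial F$, of the beginning of the first chord and the end of the last.
\end{enumerate}
If $F$ has $q$ sides, there are at most $(cT+1)^{q^2}(2cT)^2$ possible records.

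We check that the record determines the label. The chords are disjoint, so as we
move counterclockwise through the chord ends on one side, their opposite ends move
clockwise around $\partial F$. Thus (1) determines which of the $2N$ ends are
joined by chords. The ends not singled out in (2) are matched with one another by
the gluings of the sides. Each gluing is monotone, so this matching is determined
too. We can therefore trace the chords from first to last. This gives the side
$a_0$ on which the first chord begins and the side $a_j$ on which the $j$th chord
ends, for every $j$. The label is $g_{a_0}^{-1}g_{a_1}\cdots g_{a_N}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Simple}]
Let $g$ be a label of a simple arc of length $T$. By Claim \ref{cla:Generic}, some
generic arc of length at most $T$ has a lift from $hF$ to $gh'F$, where the tiles
$hF$ and $h'F$ come within distance $1$ of $F$. Its label is $h^{-1}gh'$. Since
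$h$ and $h'$ range over a fixed finite set, the lemma follows from Claim
\ref{cla:Chords}.
\end{proof}

\section{Covering by neighborhoods of segments}\label{sec:Covers}

A label locates the midpoint of a long arc up to a very thin strip.

\begin{lem}\label{lem:Midpoints}
For $l\ge1$ and $g\in\Gamma$, the midpoints of all arcs of length $l$ with label
$g$ can be covered by at most $c\,l\,e^{l/2}$ closed balls of radius
$c\,e^{-l/2}$.
\end{lem}

\begin{proof}
Fix a geodesic line $\lambda\subset\h$ through $o$ and $go$. Let $\tilde\alpha$ be
a lift, from $F$ to $gF$, of one of these arcs. Both of its endpoints are within
$R$ of $\lambda$. Let $y(t)$ be the hyperbolic sine of the signed distance from
$\tilde\alpha(t)$ to $\lambda$. In the hyperboloid model, $y(t)$ is a linear
function of $\tilde\alpha(t)$ and $\tilde\alpha''=\tilde\alpha$. Hence $y''=y$,
and
\[
 d(\tilde\alpha(l/2),\lambda)\le|y(l/2)|
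 =\frac{|y(0)+y(l)|}{2\cosh(l/2)}\le r,
 \qquad\text{where } r=2\sinh(R)\,e^{-l/2}.
\]
Also $d(\tilde\alpha(l/2),o)\le l/2+R$. Nearest point projection to $\lambda$ does
not increase distances, so $\tilde\alpha(l/2)$ is within $r$ of the segment of
$\lambda$ of length $l+2R$ centered at $o$. The closed $r$-neighborhood of this
segment is covered by $\lceil(l+2R)/r\rceil$ closed balls of radius $2r$. Project
these balls to $\S$.
\end{proof}

We apply this to the following sets, which control both theorems.

\begin{defi}
For $k>0$ and $L\ge1$, let $Y(k,L)$ be the set of points of $\S$ that are, for
every $l\ge L$, the midpoint of some arc of length $l$ with at most $(kl)^2$
self-intersections.
\end{defi}

A finite union of closed balls is closed, so Lemma \ref{lem:Midpoints} has the
following consequence.

\begin{cor}\label{cor:Cover}
For every $l\ge L$, the closure $\overline{Y(k,L)}$ can be covered by at most
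$c\,l\,e^{l/2}\cdot\#W(l,k^2l^2)$ balls of radius $c\,e^{-l/2}$.
\end{cor}

\section{Counting the labels}\label{sec:Count}

We now combine the two lemmas of Section \ref{sec:Arcs}.

\begin{lem}\label{lem:Count}
For every $\epsilon>0$ there are $T\ge1$ and $C_\epsilon\ge0$ such that
\[
 \#W(l,K)\le e^{\epsilon l+C_\epsilon(1+\sqrt K)}
\]
for all $K\ge0$ and all $l\in\{T,2T,3T,\dots\}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Simple}, we can choose $T\ge1$ so that the set $B=W(T,0)$
satisfies $\#B+1\le e^{\epsilon T}$. Let $A$ be the finite set of labels of all
arcs of length $T$, and put
\[
 V=\{v\in T_1\S\mid \alpha_v\text{ has a label in }A\setminus B\}.
\]
For each $g$, the segments of length $T$ from $F$ to $gF$ form a compact family,
so $V$ is compact. By the definition of $B$, the arc $\alpha_v$ is non-simple for
every $v\in V$. Let $M$ be given by Lemma \ref{lem:Pigeonhole}.

Now let $l=nT$ and $g\in W(l,K)$. Choose an arc $\alpha$ of length $l$ with
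$i(\alpha,\alpha)\le K$ and a lift $\tilde\alpha$ from $F$ to $gF$. Choose
$h_0,\dots,h_n\in\Gamma$ with $\tilde\alpha(jT)\in h_jF$, taking $h_0=1$ and
$h_n=g$. Then $g_j=h_{j-1}^{-1}h_j$ is a label of the $j$th piece
$\alpha|_{[(j-1)T,\,jT]}$, and
\[
 g=g_1g_2\cdots g_n.
\]
If $g_j\notin B$, the initial vector of the $j$th piece lies in $V$. By Lemma
\ref{lem:Pigeonhole}, this happens for at most $M(1+\sqrt{2K})$ indices $j$.

To specify $(g_1,\dots,g_n)$, first write in each position either an element of
$B$ or a blank, and then fill the blanks with elements of $A$. This gives
\[
 \#W(l,K)\le(\#B+1)^n\,(\#A)^{M(1+\sqrt{2K})}.
\]
The lemma follows, with $C_\epsilon=\sqrt2\,M\log\#A$.
\end{proof}

Define
\[
 \nu(k)=\inf_{\epsilon>0}\,(1+2\epsilon+2C_\epsilon k).
\]
Then $\nu(k)\ge1$, and $\limsup_{k\to0}\nu(k)\le1+2\epsilon$ for every
$\epsilon>0$. So $\nu(k)\to1$ as $k\to0$.

\begin{cor}\label{cor:Dim}
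For all $k>0$ and $L\ge1$, we have $\dim_H\overline{Y(k,L)}\le\nu(k)$.
\end{cor}

\begin{proof}
Let $h>\nu(k)$, and choose $\epsilon$ so that $h>1+2\epsilon+2C_\epsilon k$. Let
$l\ge L$ be a multiple of the corresponding $T$. By Lemma \ref{lem:Count}, the sum
of the $h$th powers of the radii in the cover of Corollary \ref{cor:Cover} is at
most
\[
 c\,l\,e^{l/2}\cdot e^{\epsilon l+C_\epsilon(1+kl)}\cdot\bigl(c\,e^{-l/2}\bigr)^h
 =c^{1+h}e^{C_\epsilon}\,l\,e^{-(h-1-2\epsilon-2C_\epsilon k)\,l/2}.
\]
This tends to $0$ as $l\to\infty$, and so do the radii. Hence
$\overline{Y(k,L)}$ has $h$-dimensional Hausdorff measure zero.
\end{proof}

\section{Nowhere density}\label{sec:NWD}

\begin{proof}[Proof of Theorem \ref{thm:NWD}]
Choose $k_0>0$ with $\nu(k_0)<2$, and suppose $f(l)\le(k_0l)^2$ for all $l$. If
$x$ lies on $\gamma\in\G(f,L)$, then for every $l\ge L$ the subarc of $\gamma$ of
length $l$ centered at $x$ has at most $(k_0l)^2$ self-intersections. Thus
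$\Im\G(f,L)\subset Y(k_0,L+1)$. By Corollary \ref{cor:Dim}, the closure of
$\Im\G(f,L)$ has Hausdorff dimension less than $2$, so its interior is empty.
\end{proof}

\section{Hausdorff dimension}\label{sec:HausDim}

\begin{proof}[Proof of Theorem \ref{thm:HausDim}]
Set $\mu(k)=\nu(2k)$, and suppose $f(l)\le(kl)^2$ for all large $l$. Let
$x=\gamma(t)$ with $\gamma\in\G(f)$. The subarc $\gamma|_{[t-l/2,\,t+l/2]}$ has
midpoint $x$ and is contained in $\gamma_{l+2|t|}$. So for all large $l$ it has at
most
\[
 2f(l+2|t|)\le2k^2(l+2|t|)^2\le(2kl)^2
\]
self-intersections. Therefore
\[
 \Im\G(f)\subset\bigcup_{L=1}^\infty Y(2k,L).
\]
The Hausdorff dimension of a countable union is the supremum of the dimensions of
its members, so Corollary \ref{cor:Dim} gives $\dim_H\Im\G(f)\le\mu(k)$.

If $f(l)=o(l^2)$, this holds for every $k>0$, and hence $\dim_H\Im\G(f)\le1$. For
the reverse inequality, note that $\G(f)$ contains every simple complete geodesic.
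Such geodesics exist with or without boundary: in a pair of pants, take one that
spirals from one boundary curve to another.
\end{proof}

\end{document}
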